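\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb{R}}
\def\U{\mathcal{U}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\po{\partial\Omega}
\def\pn{\partial_\nu}
\def\ol{\overline}

\title{Uniqueness for the Dirichlet-to-Neumann map\\ from Neumann data on a countable set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation with a bounded potential on a smooth bounded domain $\Omega\subset\R^n$, $n\ge3$, with Dirichlet data supported in an arbitrary nonempty open set $\U\subset\po$. We show that the potential is determined by the values of the Neumann data on two suitable convergent sequences of points, and hence by their values on any subset of $\U$ of Hausdorff dimension greater than $n-2$. For smooth potentials, the Taylor series of the Neumann data at two points suffice. If $\po$ is positively curved and $\U=\po$, one sequence is enough.
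\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded connected open set with $C^\infty$ boundary and outer unit normal $\nu$, and let $q_1,q_2\in L^\infty(\Omega)$ be complex-valued. We assume throughout that $0$ is not a Dirichlet eigenvalue of $L_j=\Delta+q_j$, $j=1,2$. For $g\in C^\infty(\po)$, let $u_j^g$ solve $L_ju=0$ with boundary value $g$, and let
\begin{equation}
\Lambda_jg=\pn u_j^g|_{\po}
\end{equation}
be the Dirichlet-to-Neumann map. Since $u_j^g\in C^1(\ol\Omega)$, the Neumann data $\Lambda_jg$ have a value at each boundary point.

The full map determines the potential \cite{SU87}. Greenleaf and Uhlmann \cite{GU01} proved, for potentials in $H^s(\Omega)$ with $s>\frac n2$, that the integral of the potential over a two-plane $\Pi$ is determined by the Cauchy data of a sequence of exponentially growing solutions on any neighborhood of $\gamma_\Pi=\Pi\cap\po$. They raised the problems of finding smaller sets of uniqueness and of treating bounded potentials. After the partial data theorems of \cite{BU02,KSU07} and the local result of \cite{UW26}, uniqueness from an arbitrary open piece of the boundary was established for smooth metrics in \cite{OAI26}. The corresponding result for potentials is due to C\^arstea, Feizmohammadi, Krupchyk and Uhlmann; see \cite{FK26} for another proof in the smooth case.
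\medskip

\noindent{\bf Theorem A} \cite[Cor.\ 1.6]{CFKU26} {\it Let $\U\subset\po$ be nonempty and open. If $\Lambda_1g=\Lambda_2g$ on $\U$ for all $g\in C_0^\infty(\U)$, then $q_1=q_2$.}
\medskip

In all of these results the Neumann data are measured on an open set. Our purpose is to show that a countable set is enough, and indeed that only the behavior of the data at two points matters. Measurements at a point have been used for semilinear \cite{ST23} and fractional \cite{HL26} equations, where the nonlinearity or nonlocality is essential. The difficulty in the present problem is that $u_1^g-u_2^g$ satisfies an inhomogeneous equation, so that unique continuation does not apply to it.
\medskip

{\bf Definition}
(i) A sequence $\{x_k\}\subset\po\setminus\{p\}$ converging to $p$ is {\it ample at $p$} if no nonzero homogeneous polynomial on $T_p\po$ vanishes at all the limit points of $(x_k-p)/|x_k-p|$.

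(ii) Two functions $u_1,u_2$, of class $C^1$ near $p$, {\it match along} $\{x_k\}$ if
\begin{equation}\label{match}
\pn u_1(x_k)-\pn u_2(x_k)=O(|x_k-p|^N)\quad\hbox{for every }N.
\end{equation}

For $n=3$, a sequence is ample precisely when it has infinitely many limiting directions. There is no restriction on how fast it converges. Of course, (\ref{match}) holds if the two normal derivatives are equal at each $x_k$. Our main result is the following.

\begin{thm}\label{thm1}
Let $\Gamma\subset\po$ be nonempty, open and connected, and let $a\in\ol\Gamma$ and $b\in\po$ be distinct. Let $\{x_k\}\subset\ol\Gamma$ be ample at $a$ and $\{y_k\}\subset\po$ ample at $b$. If $u_1^g$ and $u_2^g$ match along both sequences for every $g\in C_0^\infty(\Gamma)$, then $q_1=q_2$ on $\Omega$.

If $q_1$ and $q_2$ are smooth up to the boundary near $a$, the requirement $\{x_k\}\subset\ol\Gamma$ may be omitted.
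\end{thm}

Nothing is assumed about $q_1-q_2$ near the boundary. Ample sequences are easy to find, and we obtain two consequences.

\begin{thm}\label{thm2}
Let $\U\subset\po$ be open. Either of the following implies $q_1=q_2$.

{\rm(i)} There is a set $E\subset\U$ of Hausdorff dimension greater than $n-2$, for example a set of positive surface measure, such that $\Lambda_1g=\Lambda_2g$ on $E$ for all $g\in C_0^\infty(\U)$.

{\rm(ii)} The potentials belong to $C^\infty(\ol\Omega)$, and there are distinct points $a\in\U$, $b\in\po$ at which $\Lambda_1g$ and $\Lambda_2g$ have the same Taylor series for all $g\in C_0^\infty(\U)$.
\end{thm}

Thus, when $\U$ is a neighborhood of $\gamma_\Pi$, measurements accumulating at just two points of $\gamma_\Pi$ determine the whole potential, and in particular its integral over $\Pi$. Under a geometric hypothesis, the two-plane transform allows us to dispense with the second point.

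\begin{thm}\label{thm3}
Let $a\in\po$ and suppose that $(x-a)\cdot\nu(x)\ge c|x-a|^2$ on $\po$ for some $c>0$. Let $\{x_k\}$ be ample at $a$. If $\Lambda_1g(x_k)=\Lambda_2g(x_k)$ for all $k$ and all $g\in C^\infty(\po)$, then $q_1=q_2$.
\end{thm}

The hypothesis holds at every boundary point of a convex domain with positive principal curvatures. One may view Thm.\ \ref{thm3} as the limiting case of \cite{KSU07} in which the front face shrinks to a point.
\medskip

\noindent{\bf Remark}

The solutions in \cite{GU01} have boundary values which depend on the potential and are not supported near $\gamma_\Pi$, whereas we prescribe the Dirichlet data, as in Thm.\ A. Also, \cite{GU01} allows Lipschitz boundaries and Dirichlet eigenvalues, which we do not.

\section{Transfer of solutions}

Let $G_j:L^2(\Omega)\to H^2(\Omega)\cap H^1_0(\Omega)$ be the inverse of $L_j$. All pairings are bilinear, so that $G_j$ and $\Lambda_j$ are symmetric. Green's formula,
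\begin{equation}\label{green}
\int_\Omega u_j^g\,h\,dx=\int_{\po}g\,\pn G_jh\,d\sigma,\qquad h\in L^2(\Omega),
\end{equation}
extends $g\mapsto u_j^g$ to a compact operator $L^2(\po)\to L^2(\Omega)$.

For $p\in\po$, let $\cH_j(p,\rho)$ be the closed subspace of $L^2(\Omega\cap B(p,\rho))$ consisting of the solutions of $L_ju=0$ which vanish on $\po\cap B(p,\rho)$, and denote its norm by $\|\cdot\|_\rho$. By elliptic regularity, $\|u\|_\rho$ controls the $H^2$ and $C^1$ norms of $u$ on smaller balls, up to $\po$. If $g\in L^2(\po)$ vanishes on $B(p,\rho)$, then $u_j^g\in\cH_j(p,\rho)$.

The basis for Thm.\ \ref{thm1} is that matching along one ample sequence yields a bounded map between local solutions of the two equations.

\begin{thm}\label{thm4}
Let $\{x_k\}$ be ample at $p$, and let $V\subset\po$ be nonempty and open, with $p\notin\ol V$. Suppose $u_1^g$ and $u_2^g$ match along $\{x_k\}$ for all $g\in C_0^\infty(V)$. Then, for every sufficiently small $\rho$, there are $s\in(0,\rho)$ and a bounded linear operator $T:\cH_1(p,\rho)\to\cH_2(p,s)$ such that:

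{\rm(a)} if $u_j\in\cH_j(p,\rho)$, $j=1,2$, match along $\{x_k\}$, then $Tu_1=u_2$ on $\Omega\cap B(p,s)$;

{\rm(b)} for each $u\in\cH_1(p,\rho)$ there are $g_M\in L^2(V)$ with $u_1^{g_M}\to u$ and $u_2^{g_M}\to Tu$ in $L^2(\Omega\cap B(p,s))$ as $M\to\infty$.
\end{thm}

Transferring solutions from one equation to the other is the idea underlying \cite{OAI26,CFKU26}, where the starting point is the equality of two Green functions on an open set. Here $T$ will instead be constructed by interpolation at $p$, in the manner of the classical overconvergence arguments of Bernstein and Walsh.
\medskip

Assuming Thm.\ \ref{thm4} for now, we prove Thm.\ \ref{thm1}. Since $\dim\po\ge2$, we may remove $a$ and $b$ from $\Gamma$ without affecting its closure or its connectedness. Put $A=\Lambda_1-\Lambda_2$.

First apply Thm.\ \ref{thm4} at $b$, with the two potentials interchanged and with $V$ a small open subset of $\Gamma$. We obtain radii $s'<\rho'<|a-b|$ and a bounded operator $S:\cH_2(b,\rho')\to\cH_1(b,s')$. By (a),
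\[
Su_2^g=u_1^g\quad\hbox{for all }g\in C_0^\infty(\Gamma\setminus\ol B(b,\rho')).
\]
Given $\psi\in C_0^\infty(\Omega\cap B(b,s'))$, the bounded functional $u\mapsto\int\psi\,Su\,dx$ on $\cH_2(b,\rho')$ is represented by some $\psi'\in L^2(\Omega\cap B(b,\rho'))$. Hence $\int\psi u_1^g=\int\psi'u_2^g$ for these $g$, and (\ref{green}) gives
\begin{equation}\label{pair}
\pn G_1\psi=\pn G_2\psi'\quad\hbox{on }\Gamma\setminus\ol B(b,\rho').
\end{equation}
By continuity, this holds on $\ol\Gamma$ near $a$, so $G_1\psi$ and $G_2\psi'$ match along $\{x_k\}$. This is the only use of $\{x_k\}\subset\ol\Gamma$. If the potentials are smooth near $a$, then $\pn(G_1\psi-G_2\psi')$ is smooth near $a$ and vanishes on an open set with $a$ in its closure. It therefore vanishes to infinite order at $a$, and we have matching along any sequence.

Next apply Thm.\ \ref{thm4} at $a$, for any small $\rho$ such that $B(a,\rho)$ is disjoint from $\ol B(b,\rho')$ and $\Omega\setminus\ol B(a,\rho)$ is connected. Let $T:\cH_1(a,\rho)\to\cH_2(a,s)$ be the resulting operator. By (a), $TG_1\psi=G_2\psi'$. Fix $x\in\Gamma\cap B(a,s)$, and choose $h\in L^2(\Omega\cap B(a,\rho))$ representing the bounded functional
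\[
u\mapsto\pn(Tu-u)(x),\qquad u\in\cH_1(a,\rho).
\]
By (\ref{pair}), $0=\int h\,G_1\psi=\int\psi\,G_1h$ for all $\psi$ as above. Thus $G_1h=0$ on $\Omega\cap B(b,s')$, and by unique continuation on all of $\Omega\setminus\ol B(a,\rho)$. By (\ref{green}), the functional annihilates $u_1^g$ for every $g\in C_0^\infty(\Gamma\setminus\ol B(a,\rho))$. For such $g$ we have $Tu_1^g=u_2^g$, again by (a), and so
\begin{equation}\label{rect1}
Ag=0\hbox{ on }\Gamma\cap B(a,s)\quad\hbox{for all }g\in C_0^\infty(\Gamma\setminus\ol B(a,\rho)).
\end{equation}
Since $A$ is symmetric, also
\begin{equation}\label{rect2}
Ag=0\hbox{ on }\Gamma\setminus\ol B(a,\rho)\quad\hbox{for all }g\in C_0^\infty(\Gamma\cap B(a,s)).
\end{equation}
Here $\rho$ is arbitrarily small, and $s$ depends on $\rho$.

Now let $D\subset\Gamma$ be a small closed geodesic ball, so that $\Gamma\setminus D$ is connected, and let $g$ be smooth and supported in $D$. We claim that $Ag=0$ on $\Gamma\setminus D$. The largest open set $O\subset\Gamma\setminus D$ on which $Ag$ vanishes is nonempty, by (\ref{rect1}). If $O\ne\Gamma\setminus D$, some small geodesic ball in $O$ has a boundary point $p\in(\Gamma\setminus D)\setminus O$. The directions from $p$ into this ball fill a hemisphere, so the ball contains a sequence ample at $p$, along which $u_1^g$ and $u_2^g$ match.

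Take $\rho<|p-a|$ in (\ref{rect2}) and set $V=\Gamma\cap B(a,s)$. Then $\pn u_1^{g'}=\pn u_2^{g'}$ on a fixed neighborhood of $p$ for all $g'\in C_0^\infty(V)$, and by density for all $g'\in L^2(V)$. Thm.\ \ref{thm4} therefore applies at $p$, on a ball which misses $D$. By (b), the operator it provides preserves Neumann data near $p$. By (a), it sends $u_1^g$ to $u_2^g$. Hence $p\in O$, and this contradiction proves the claim.

By a partition of unity, $Ag=0$ on $\Gamma\setminus{\rm supp}\,g$ for every $g\in C_0^\infty(\Gamma)$. On the other hand, the identity
\[
\int_{\po}g'\,Ag\,d\sigma=\int_\Omega(q_2-q_1)u_1^gu_2^{g'}\,dx
\]
shows that $A$ extends to a compact operator on $L^2(\po)$. Subdivide a coordinate cube $K\subset\Gamma$ into small cubes $K_i$. Then $1_KA1_K=\sum_i1_{K_i}A1_{K_i}$ has norm at most $\max_i\|1_{K_i}A\|$, which tends to $0$ with the mesh, by compactness. So $1_KA1_K=0$, and Thm.\ A, applied to the interior of $K$, gives $q_1=q_2$. This proves Thm.\ \ref{thm1}.
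\medskip

Part (ii) of Thm.\ \ref{thm2} follows by taking for $\Gamma$ the component of $\U$ containing $a$. For part (i), we may assume that $E$ lies in one component $\Gamma$ of $\U$ and in one coordinate chart, identified with an open subset of $\R^{n-1}$. If some direction is not a limiting direction of $E$ at $x\in E$, then $x$ belongs to one of the sets
\[
E_{\mathcal C,i}=\{x\in E: E\cap(x+\mathcal C)\cap B(x,1/i)=\emptyset\},\qquad i=1,2,\dots,
\]
where $\mathcal C$ runs over a countable family of open circular cones. Two nearby points of $E_{\mathcal C,i}$ differ by a vector outside $\mathcal C\cup(-\mathcal C)$. Thus $E_{\mathcal C,i}$ lies locally in a Lipschitz graph, and the union of these sets has dimension at most $n-2$. At each of the infinitely many remaining points, $E$ contains an ample sequence, so Thm.\ \ref{thm1} applies.
\medskip

We turn to the proof of Thm.\ \ref{thm4}. Fix a small $\rho$ with $\ol B(p,\rho)\cap\ol V=\emptyset$, write $r=|x-p|$, and for integers $M\ge1$ set
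\[
\cN_j^M=\{u\in\cH_j(p,\rho):u=O(r^M)\hbox{ as }r\to0\}.
\]
We will show in Section 2 that $\cN_j^M$ is closed and of finite codimension, and that
\begin{equation}\label{F1}
u_1\in\cN_1^M\iff u_2\in\cN_2^M\quad\hbox{if }u_j\in\cH_j(p,\rho)\hbox{ match along }\{x_k\}.
\end{equation}
We will also show that there is a constant $C_0$ such that, for all large $M$,
\begin{equation}\label{F2}
\|u\|_s\le C_0^Ms^{M-1}\|u\|_\rho\quad\hbox{for }u\in\cN_j^M,\ s\le\rho/2,
\end{equation}
and, for each $u\in\cH_1(p,\rho)$, there is a $g_M\in L^2(V)$ with
\begin{equation}\label{F3}
u-u_1^{g_M}\in\cN_1^M,\qquad\|g_M\|_{L^2}\le C_0^M\|u\|_\rho.
\end{equation}

Granting this, suppose that $u_1$ and $u_2$ match. Then
\begin{equation}\label{F4}
u_1-u_1^g\in\cN_1^M\ \Longrightarrow\ u_2-u_2^g\in\cN_2^M,\qquad g\in L^2(V).
\end{equation}
Indeed, for $g\in C_0^\infty(V)$ this follows from (\ref{F1}). The condition on the left defines a closed affine subspace of $L^2(V)$ of finite codimension, which meets the dense subspace $C_0^\infty(V)$ in a dense subset, and the condition on the right is closed.

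Choose $s\le\rho/2$ with $C_0^2s\le\frac12$. Given $u\in\cH_1(p,\rho)$, take $g_M$ as in (\ref{F3}). By (\ref{F2}), $\|u-u_1^{g_M}\|_s\to0$. Applying (\ref{F4}) with $u_1=u_2=0$ and $g=g_{M+1}-g_M$, and then (\ref{F2}), we get
\[
\|u_2^{g_{M+1}}-u_2^{g_M}\|_s\le C\,2^{-M}\|u\|_\rho.
\]
Hence $Tu=\lim u_2^{g_M}$ exists in $\cH_2(p,s)$, and $\|Tu\|_s\le C\|u\|_\rho$. The same argument shows that every sequence $g'_M$ with $u-u_1^{g'_M}\in\cN_1^M$ and $\|g'_M\|_{L^2}=O(C_0^M)$ gives the same limit. So $T$ is linear, and (b) holds. Finally, if $u$ matches $u_2$, then $u_2-u_2^{g_M}\in\cN_2^M$ by (\ref{F4}), and (\ref{F2}) gives (a). It remains to prove (\ref{F1})--(\ref{F3}) and the assertions about $\cN_j^M$.

\section{$L^2$ estimates}

Take $p=0$. Norms without subscripts are those of $L^2(\Omega)$. We begin with a boundary version of the familiar expansion of a solution at a zero; cf.\ \cite{CF85,Ha94}.

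\begin{lem}\label{lem5}
Let $l\ge1$ be an integer. Suppose that, near $0$, $w\in H^2$ vanishes on $\po$, $w=O(r^l)$ and $L_jw=O(r^l)$. Then $\nabla w=O(r^{l-1})$, and there is a homogeneous polynomial $Q$ of degree $l-1$ on $T_0\po$ such that
\begin{equation}\label{lead}
|x|^{1-l}\pn w(x)\to Q(\omega)\quad\hbox{as }x\to0\hbox{ in }\po\hbox{ with }x/|x|\to\omega.
\end{equation}
Moreover, $Q=0$ if and only if $w=O(r^{l+1})$, and in that case $\nabla w=O(r^l)$.
\end{lem}

To see this, use boundary normal coordinates $y$, in which $\Delta=\Delta_y+O(|y|)\nabla_y^2+O(1)\nabla_y$, and extend $w$ to be odd in $y_n$. Fix $\kappa>n$, and suppose $w=O(r^\beta)$ with $l\le\beta\le l+1$. The rescaled $W^{2,\kappa}$ estimates on half-balls show that $\nabla w=O(r^{\beta-1})$, and that the $L^\kappa$ mean of $\nabla^2w$ over $\{|y|<s\}$ is $O(s^{\beta-2})$. Hence the $L^\kappa$ mean of $\Delta_yw$ is $O(s^{\beta-1})$. Let $\gamma\in(\beta,\beta+1)$ be nonintegral, and let $\Phi$ be the Newtonian kernel. Summing over dyadic annuli, we find that
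\[
\int_{|z|<\delta}\Bigl(\Phi(y-z)-\sum_{|\alpha|<\gamma}\frac{y^\alpha}{\alpha!}(\partial^\alpha\Phi)(-z)\Bigr)\Delta_zw(z)\,dz
\]
is $O(|y|^\gamma)$, with gradient $O(|y|^{\gamma-1})$. It differs from $w$ by a harmonic function. So there is a harmonic polynomial $P$ of degree less than $\gamma$, necessarily odd in $y_n$, with
\[
w=P+O(|y|^\gamma),\qquad\nabla w=\nabla P+O(|y|^{\gamma-1}).
\]
For $\beta=l$ and $\gamma=l+\frac12$, $P$ is homogeneous of degree $l$, and (\ref{lead}) holds with $Q=-\partial_nP|_{y_n=0}$. If $Q=0$, then $P$ has zero Cauchy data, so $P=0$. Repeating the argument with $\beta=l+\frac12$ and $\gamma=l+\frac54$ then gives $w=O(r^{l+1})$. Conversely, if $w=O(r^{l+1})$, then $\nabla w=O(r^l)$ and so $Q=0$. This proves the lemma.
\medskip

We have $\cN_j^1=\cH_j(0,\rho)$. If $\cN_j^l$ is closed, then the map $u\mapsto Q$ is continuous on it, by (\ref{lead}) and the Banach--Steinhaus theorem. This map has finite rank and kernel $\cN_j^{l+1}$. By induction, every $\cN_j^M$ is closed and of finite codimension. If $u_1\in\cN_1^l$ and $u_2\in\cN_2^l$ match along an ample sequence, their polynomials $Q$ agree in all its limiting directions, hence are equal. This gives (\ref{F1}), again by induction.

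For (\ref{F2}) and (\ref{F3}) we use a Carleman estimate with logarithmic weight, as in \cite{KSU07}, but with the pole on the boundary.

\begin{lem}\label{lem6}
Let $w\in H^2(\Omega)\cap H_0^1(\Omega)$ vanish near $0$ and for $r\ge R$. For all real $\lambda$,
\begin{equation}\label{carl}
\frac{16\lambda^2}{R^4}\|r^{1-\lambda}w\|^2+2\lambda\int_{\po}(x\cdot\nu)\,r^{-2\lambda}|\pn w|^2d\sigma\le\|r^{1-\lambda}\Delta w\|^2.
\end{equation}
Furthermore, there are $R_0,\tau_0>0$, independent of $w$, such that if $R\le R_0$, then
\begin{equation}\label{carl2}
\|r^\tau w\|\le4^{|\tau|}\|r^\tau L_jw\|\quad\hbox{for all real $\tau$ with }|\tau|\ge\tau_0.
\end{equation}
\end{lem}

Indeed, write $x=e^t\omega$ and $w=r^{\lambda+1-n/2}W$. On the cylinder $\R\times S^{n-1}$, the right side of (\ref{carl}) is the squared $L^2(dt\,d\omega)$ norm of $\mathcal SW+2\lambda\partial_tW$, where
\[
\mathcal S=\partial_t^2+\Delta_{S^{n-1}}+\lambda^2-(\tfrac n2-1)^2.
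\]
Let $N$ be the outer unit normal to the image of $\Omega$ in the cylinder. Since $W$ vanishes on the boundary, integration by parts shows that the cross term is
\[
4\lambda\,{\rm Re}\int \mathcal SW\,\partial_t\ol W=2\lambda\int_{\partial}\langle\partial_t,N\rangle|\partial_NW|^2,
\]
which is the boundary term in (\ref{carl}). Integration by parts in $t$ gives
\[
\int e^{4t}|W|^2\le\frac14\int e^{4t}|\partial_tW|^2\le\frac{R^4}4\int|\partial_tW|^2.
\]
The left side equals $\|r^{1-\lambda}w\|^2$, and (\ref{carl}) follows.

For (\ref{carl2}), let $I_+$ be the inversion in an exterior sphere tangent to $\po$ at $0$, and $I_-$ the inversion in an interior one. The boundary of $I_\pm(\Omega)$ has definite second fundamental form at $0$, and $\pm x\cdot\nu\ge0$ on it near $0$. Apply (\ref{carl}) to the Kelvin transform of $w$ under $I_\pm$, where $\pm\lambda>0$, and discard the boundary term. The conformal factors are bounded above and below near $0$, so
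\[
|\lambda|\,\bigl\||I_\pm(x)|^{1-\lambda}w\bigr\|\le C\bigl\||I_\pm(x)|^{1-\lambda}\Delta w\bigr\|.
\]
For large $|\lambda|$ we may absorb the potential. Since $r/2\le|I_\pm(x)|\le2r$ near $0$, we obtain (\ref{carl2}) with $\tau=1-\lambda$.
\medskip

Now suppose $\rho\le R_0$. Fix a cutoff $\chi$ equal to $1$ for $r\le\rho/2$ and supported in $\{r<3\rho/4\}$, and put $\chi_\epsilon(x)=\chi(x/\epsilon)$. Below, $C$ may depend on $\rho$, but not on $M$ or $\tau$.

For $u\in\cN_j^M$, apply (\ref{carl2}) to $(1-\chi_\epsilon)\chi u$ with $\tau=1-M$. The terms involving derivatives of $\chi_\epsilon$ contribute $O(\epsilon^{1-M}\epsilon^{M-2}\epsilon^{n/2})=O(\epsilon^{n/2-1})$, which tends to $0$ with $\epsilon$. Thus
\[
\|r^{1-M}\chi u\|\le4^M\|r^{1-M}[\Delta,\chi]u\|\le C^M\|u\|_\rho,
\]
which gives (\ref{F2}).

For (\ref{F3}) we argue by duality, as in the quantitative Runge approximation of \cite{RS19}. We need the interpolation inequality of Lebeau and Robbiano \cite{LR95,LLR22}; its proof by Carleman estimates is unaffected by a bounded potential. It states that if $X\subset\ol\Omega$ is connected and relatively open, $X'$ is relatively open with compact closure in $X$, and $V\subset X\cap\po$ is nonempty and open, then for some $\theta\in(0,1)$,
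\begin{equation}\label{LR}
\|\varphi\|_{H^1(X')}\le C\|\varphi\|_{H^1(X)}^{1-\theta}\bigl(\|L_1\varphi\|_{L^2(X)}+\|\pn\varphi\|_{L^2(V)}\bigr)^\theta
\end{equation}
for all $\varphi\in H^2(\Omega)\cap H_0^1(\Omega)$. We take $X=\ol\Omega\cap\{r>\rho/4\}$, which is connected for small $\rho$, and $X'=\ol\Omega\cap\{r>\rho/2\}$.

Let $\varphi\in H^2(\Omega)\cap H_0^1(\Omega)$ vanish near $0$, and set
\[
\tau=M+n,\qquad\eta=\|r^\tau L_1\varphi\|+\|\pn\varphi\|_{L^2(V)},\qquad J=\|\varphi\|_{H^1(X')}.
\]
Applying (\ref{carl2}) to $\chi\varphi$, we get $\|r^\tau\varphi\|\le C^\tau(\eta+J)$. Caccioppoli's inequality on $\{r>\rho/8\}$ then gives $\|\varphi\|_{H^1(X)}\le C^\tau(\eta+J)$. By (\ref{LR}), $J\le C^\tau(\eta+J)^{1-\theta}\eta^\theta$, so that $J\le C^\tau\eta$ with a larger $C$. Hence
\begin{equation}\label{global}
\|r^\tau\varphi\|\le C^\tau\bigl(\|r^\tau L_1\varphi\|+\|\pn\varphi\|_{L^2(V)}\bigr).
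\end{equation}

Given $u\in\cH_1(0,\rho)$, the function $h=L_1(\chi u)$ vanishes for $r<\rho/2$, and $\|r^{-\tau}h\|\le C^\tau\|u\|_\rho$. By (\ref{global}) and the Hahn--Banach theorem, there are a function $z$ on $\Omega$ and $g\in L^2(V)$ with $\|r^{-\tau}z\|+\|g\|_{L^2(V)}\le C^\tau\|u\|_\rho$ and
\[
\int_\Omega h\varphi\,dx=\int_\Omega zL_1\varphi\,dx+\int_Vg\,\pn\varphi\,d\sigma
\]
for all $\varphi$ as above. This identity extends to every $\varphi\in H^2(\Omega)\cap H_0^1(\Omega)$: apply it to $(1-\chi_\epsilon)\varphi$ and note that $\int z[\Delta,\chi_\epsilon]\varphi=O(\epsilon^{\tau-2})$. Since $\int h\varphi=\int\chi u\,L_1\varphi$, comparison with (\ref{green}) shows that $\chi u-z=u_1^g$. Near $0$, therefore, $u-u_1^g=z$, and $\|z\|_s=O(s^\tau)$. Local elliptic estimates give $u-u_1^g=O(r^{\tau-n/2})=O(r^M)$. This is (\ref{F3}), and the proofs of Thms.\ \ref{thm4}, \ref{thm1} and \ref{thm2} are complete.

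\section{The two-plane transform}

We now prove Thm.\ \ref{thm3}. Take $a=0$, extend the $q_j$ by zero, and put $f=q_1-q_2$. Since $x\cdot\nu>0$ on $\po\setminus\{0\}$, each ray from $0$ meets $\Omega$ in a (possibly empty) interval with endpoint $0$. Hence $\Omega$ lies in an open half-space bounded by $T_0\po$.

We first construct solutions concentrated near a two-plane through $0$. With $x=e^t\omega$, the function $r^{1-n/2}U$ is annihilated by $L_j$ on $\R^n\setminus\{0\}$ exactly when
\[
\bigl(\partial_t^2+\Delta_{S^{n-1}}-(\tfrac n2-1)^2+e^{2t}q_j\bigr)U=0.
\]
On spherical harmonics of degree $i$, the operator without the potential is $\partial_t^2-\mu_i^2$, where $\mu_i=i+\frac n2-1$. Given $l$, choose the fundamental solutions
\[
E_i(t)=\frac{\sinh(\mu_it)}{\mu_i}\,1_{t>0}\quad(i\le l),\qquad E_i(t)=-\frac{e^{-\mu_i|t|}}{2\mu_i}\quad(i>l).
\]
Each of $\mu_l|E_i|$, $\mu_i|E_i|$ and $|E_i'|$ is at most $e^{\mu_lt}$. Let $\mathcal G$ act in degree $i$ by convolution with $e^{-\mu_lt}E_i(t)$. With $|\cdot|_2$ the norm of $L^2(S^{n-1})$, it follows that
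\[
\sup_t\bigl(l\,|\mathcal Gh(t)|_2+|\nabla_{t,\omega}\mathcal Gh(t)|_2\bigr)\le C\int_\R|h(t)|_2\,dt.
\]
Since $\sup_\omega|e^{2t}q_1|$ is integrable in $t$, for large $l$ we can solve $R=-\mathcal G(e^{2t}q_1(Y+R))$ by a Neumann series, for any spherical harmonic $Y$ of degree $l$. The same construction applies to $q_2$ after replacing $t$ by $-t$.

Let $\omega_R,\omega_I$ be an orthonormal basis of a two-plane $\Pi$ through $0$, and let $z(x)=(\omega_R+i\omega_I)\cdot x$. Put $Y_l=c_lz(\omega)^l$, with $c_l>0$ and $|Y_l|_2=1$. Fix an integer $d\ge0$ and let $l=m+d$. For large $m$ we obtain solutions of $L_1u=0$ and $L_2v=0$ on $\R^n\setminus\{0\}$ of the form
\begin{equation}\label{cgo}
u=r^l(Y_l+R),\qquad v=r^{2-n-m}(\ol{Y_m}+R'),
\end{equation}
where $|R|_2+|R'|_2\le C/m$ and $|\nabla_{t,\omega}R|_2+|\nabla_{t,\omega}R'|_2\le C$, uniformly in $t$. The singularity of $u$ at $0$ is removable. Elliptic estimates give $u\in W^{2,\kappa}_{loc}(\R^n)$ for all $\kappa<\infty$ and, for fixed $m$, $u=O(r^l)$ and $|v|+r|\nabla v|=O(r^{2-n-m})$.

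Let $w=G_2(fu)$, so that $u+w$ solves the second equation with the same boundary values as $u$. Approximating $u$ in $W^{2,\kappa}(\Omega)$, $\kappa>n$, by smooth functions, we see from the hypothesis that $\pn w(x_k)=0$ for all $k$. Repeated use of Lemma \ref{lem5} now gives
\begin{equation}\label{van}
w=O(r^{l+1}),\qquad\nabla w=O(r^l).
\end{equation}
We may therefore use (\ref{carl}) with $\lambda=l+\frac n2-\frac14$, the error from a cutoff at radius $\epsilon$ being $O(\epsilon^{1/4})$. Absorbing $q_2$ and using $x\cdot\nu\ge cr^2$, we get
\begin{equation}\label{bd1}
\int_{\po}r^{2-2\lambda}|\pn w|^2d\sigma\le\frac Cm\|r^{1-\lambda}fu\|^2\le\frac Cm.
\end{equation}

For $\psi\ge0$, the trace theorem for $W^{1,1}(\Omega)$ gives
\[
\int_{\po}r^{3/2-n}\psi\,d\sigma\le C\sup_t\int_{S^{n-1}}(\psi+|\nabla_{t,\omega}\psi|)\,d\omega.
\]
For $\psi=|R'|^2$ the right side is $O(1/m)$. Also $|Y_m|^2=c_m^2(1-|\omega''|^2)^m$, where $\omega''$ is the component of $\omega$ orthogonal to $\Pi$, so for $\psi=|Y_m|^2$ it is $O(m^{1/2})$. Thus
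\begin{equation}\label{bd2}
\int_{\po}r^{2\lambda-2}|v|^2d\sigma=\int_{\po}r^{2d+3/2-n}|\ol{Y_m}+R'|^2d\sigma\le Cm^{1/2}.
\end{equation}
By (\ref{van}), the singularity of $v$ contributes nothing to Green's formula. Hence (\ref{bd1}) and (\ref{bd2}) yield
\[
\int_\Omega fuv\,dx=\int_{\po}v\,\pn w\,d\sigma=O(m^{-1/4}).
\]

On the other hand, set $f_d(\omega)=\int_0^\infty f(r\omega)r^{1+d}dr$. By (\ref{cgo}),
\[
\int_\Omega fuv\,dx=\frac{c_l}{c_m}\int_{S^{n-1}}f_d\,z^d\,|Y_m|^2d\omega+O(m^{-1}).
\]
As $m\to\infty$, $c_l/c_m\to1$ and $|Y_m|^2d\omega$ tends weakly to normalized arc length on $\Pi\cap S^{n-1}$. The average of $|Y_m|^2$ over all frames $(\omega_R,\omega_I)$ is a constant independent of $m$. Approximating $f_d$ in $L^1$ by continuous functions, we may therefore pass to the limit in $L^1$ with respect to the frame. We conclude that, for almost every frame,
\begin{equation}\label{plane}
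\int_{\Pi\cap\Omega}f\,z^d\,d\lambda_\Pi=0,\qquad d=0,1,2,\dots,
\end{equation}
where $d\lambda_\Pi$ is Lebesgue measure on $\Pi$.

We finish with an induction on moments, as in \cite{DKLS16}. The set $\Pi\cap\Omega$ lies in a half-disc centered at $0$. On this half-disc each power of a branch of $\log z$ is an $L^1$ limit of polynomials in $z$, by Runge's theorem and a small translation. So (\ref{plane}) holds with $(\log z)^d$ in place of $z^d$. Put
\[
F_d(\omega)=\int_0^\infty f(r\omega)(\log r)^d\,r\,dr.
\]
If $F_i=0$ for all $i<d$, then expanding $(\log r+i\arg z)^d$ shows that $F_d$ has integral zero over almost every great circle. The Funk transform is injective on even functions \cite{He80}, so $F_d$ is odd. As $F_d$ vanishes outside an open hemisphere, $F_d=0$. Thus, for almost every $\omega$, the Mellin transform $\int_0^\infty f(r\omega)r^{1+\zeta}dr$, which is holomorphic for ${\rm Re}\,\zeta>-2$, has zero Taylor series at $\zeta=0$. It follows that $f=0$, proving Thm.\ \ref{thm3}.

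\section{Remarks}

(i) Thm.\ A is used only in the last line of the proof of Thm.\ \ref{thm1}, and not at all for Thm.\ \ref{thm3}. If the potentials are smooth, we may extend them smoothly in Section 3, so that $u$ is smooth. Thm.\ \ref{thm3} then holds, with the same proof, when $\Lambda_1g$ and $\Lambda_2g$ are only assumed to have the same Taylor series at the one point $a$.

(ii) Some relation between $\Gamma$ and the points of measurement is necessary in Thm.\ \ref{thm1}. On a spherical shell, the isospectral construction of Daud\'e, Kamran and Nicoleau \cite{DKN19} gives distinct radial potentials for which Dirichlet data on one boundary sphere produce the same Neumann data on all of the other.

(iii) The optimal form of Thm.\ \ref{thm1} would use a single ample sequence, converging to a point of $\Gamma$. We have proved this only in the setting of Thm.\ \ref{thm3}. In general, our argument needs the second point to produce the pairs in (\ref{pair}). Nor have we decided whether the Dirichlet data can also be confined to an arbitrary set of positive measure, or whether the values of the Neumann data on a smooth hypersurface of $\po$, such as $\gamma_\Pi$ itself when $n=3$, suffice without their derivatives.

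\end{document}
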